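\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Comparison for Hele-Shaw problems with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a comparison principle for Hele-Shaw type problems in any dimension. The pressure solves a uniformly elliptic equation whose coefficients are Lipschitz in space and time, and the normal velocity may change sign. The result covers linear, Bellman and Isaacs operators with a positive source. It extends a theorem of Turanova and Zhang, whose translation hypothesis we show to fail for a smooth linear operator. It holds for viscosity solutions as well as for viscosity flows, and it yields existence and generic uniqueness with no regularity of the initial set.
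\end{abstract}

\noindent{\bf Keywords:} Hele-Shaw flow, comparison principle, viscosity solutions, variable coefficients

\medskip
\noindent{\bf AMS Subject Classification (2020):} 35B51, 35D40, 35R35, 76D27

\section{Introduction}

The Hele-Shaw problem goes back to experiments on a viscous fluid confined to a thin gap \cite{HS}. The pressure solves an elliptic equation in the region occupied by the fluid, and its slope at the boundary determines how fast that region moves. The same structure appears in models of tumor growth \cite{PQV} and of droplets \cite{GK}. In such applications the medium is often heterogeneous, and the interface may recede.

We study the problem
\begin{equation}\label{main}
\left\{\begin{aligned}
&F(x,t,p,\nabla p,D^2p)=0&&\text{in }\{p>0\},\\
&\partial_tp=V(x,t,\nabla p)|\nabla p|&&\text{on }\partial\{p>0\}
\end{aligned}\right.
\end{equation}
in $Q:=\R^d\times[0,T]$, where $F$ is uniformly elliptic and $V$ has no prescribed sign.

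For $F$ and $V$ independent of time, Turanova and Zhang \cite[Theorem 1.1]{TZ} recently obtained a comparison principle for \emph{viscosity flows}, which are moving sets tested by smooth ones. Their main hypothesis on $F$ is that translating a domain by $\xi$ changes the boundary gradient of its pressure by a factor $1+O(|\xi|)$, uniformly over all $C^{1,1}$ domains of bounded diameter. They leave two questions open: whether this hypothesis holds for a wider class of operators than their examples, and whether viscosity sub- and supersolutions give rise to sub- and superflows.

We show in Lemma \ref{L.counter} that the translation hypothesis already fails for
\[
-\partial_{11}p-(1+\tfrac12\sin x_1)\,\partial_{22}p=1 .
\]
Our main result is that comparison holds all the same. The hypothesis can be replaced by a pointwise condition on $F$, Assumption \ref{A2}(A). For $F$ nonincreasing in $D^2p$ and nondecreasing in $p$ as specified below, this condition is satisfied by linear, convex and Isaacs operators with Lipschitz coefficients and a positive source (Lemma \ref{L.examples}).

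\begin{theorem}[Comparison principle]\label{T.cp}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $\Omega_1$ be a viscosity subflow and $\Omega_2$ a viscosity superflow of \eqref{main}, both contained in $B_R\times[0,T]$. If $\Omega_1(0)\subseteq\Omega_2(0)$, then $\Omega_1\subseteq\Omega_2$. More precisely,
\[
\dist\big(\Omega_1(t),\Omega_2(t)^c\big)\ge\eps(t)>0\quad\text{for }t\in[0,T],\qquad\text{where }\eps'=-2\omega(C\eps).
\]
Here $\omega$ is the modulus in \eqref{Vcond}, $C$ depends only on $F$ and $R$, and $\eps(0)$ depends in addition on $V$ and on the initial distance.
\end{theorem}

When $\omega$ is linear, the lower bound decays exponentially. The next theorem answers the second question.

\begin{theorem}[Comparison for viscosity solutions]\label{T.sol}
Suppose Assumptions \ref{A1} and \ref{A2} hold, and let $u$ and $v$ be a viscosity subsolution and a viscosity supersolution of \eqref{main} in the sense of Definition \ref{D.sol}. Then $\Omega_1:=\ol{\{u>0\}}$ is a subflow and $\Omega_2:=\{v>0\}$ is a superflow. If $\Omega_1(0)\subseteq\Omega_2(0)$, then $u\le v$ in $\R^d\times(0,T]$.
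\end{theorem}

Perron's method then gives existence, without the interior ball condition of \cite[Theorem 1.2]{TZ}.

\begin{theorem}[Existence of maximal flows]\label{T.ex}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $\Omega_0\subset\R^d$ be bounded and open, and suppose that $\ol{\Omega_0}\subset\Omega^*(0)$ for some superflow $\Omega^*$, as is always the case when $T$ is small. Then there is a viscosity flow starting from $\Omega_0$ that contains every subflow whose initial slice lies in $\ol{\Omega_0}$.
\end{theorem}

Some restriction on $T$ is needed, since for $-\Delta p=1$ and $V=|\nabla p|^2$ a ball becomes unbounded in finite time. In Theorem \ref{T.gen} we prove that the flow is unique for all but countably many members of any strictly nested family of initial sets.

The idea behind Theorem \ref{T.cp} is as follows. Suppose a set $A$ lies at distance $r$ from the complement of a set $D$. Then $D$ contains the translates of $A$ by less than $r$ in \emph{every} direction, whereas the translation hypothesis uses only one direction. When we double the variables, the remaining directions control all second derivatives of the pressure but one, and the equation controls the last. This absorbs the variation of the coefficients, and shows that the two pressures are ordered up to a factor $1+O(r)$, however irregular $A$ and $D$ are (Lemma \ref{L.gap}).

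\subsection{Notation}

We write $B_r(x)$ for the open ball in $\R^d$, and $B_r=B_r(0)$. For $\Omega\subseteq Q$, we denote by $\Omega(t)$ its slice at time $t$, and by $\Omega^c$ and $\Omega^\circ$ its complement and interior relative to $Q$. The distance to the empty set is $+\infty$. The space $\mathbb M^d$ of symmetric matrices carries the operator norm, and $\cP^\pm$ are the Pucci operators with ellipticity constants $\lambda,\Lambda$.

\subsection{Assumptions}

By an \emph{Osgood modulus} we mean a smooth, positive, nondecreasing function $\omega$ on $(0,\infty)$ with $\omega(0+)=0$ and $\int_0^1dr/\omega(r)=\infty$. All conditions below are required for $x,y\in B_R$ and $t,s\in[0,T]$, for every $R$. The positive constants $\lambda,\Lambda,L,c_0,r_0$ and the modulus $\omega$ may depend on $R$.

\begin{assumption}[Basic assumptions]\label{A1}\
\begin{enumerate}[(i)]
\item The function $F:Q\times[0,\infty)\times\R^d\times\mathbb M^d\to\R$ satisfies $F(x,t,0,0,0)\le-c_0$, and
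\begin{gather*}
\lambda\tr Z\le F(x,t,z,q,X)-F(x,t,z,q,X+Z)\le\Lambda\tr Z\quad\text{for }Z\ge0,\\
|F(x,t,z,q,X)-F(x,t,z',q',X)|\le L(|z-z'|+|q-q'|),\\
|F(x,t,z,q,X)-F(y,s,z,q,X)|\le L(|x-y|+|t-s|)(1+z+|q|+\|X\|).
\end{gather*}
\item The function $V:Q\times(\R^d\setminus\{0\})\to\R$ is continuous, and $a\mapsto V(x,t,aq)$ is nondecreasing on $(0,\infty)$. There is an Osgood modulus $\omega$ such that, whenever $|x-y|+|t-s|\le r\le r_0$,
\begin{equation}\label{Vcond}
V(x,t,(1+r)q)\le V(y,s,q)+\omega(r)\big(1+|V(y,s,q)|\big).
\end{equation}
\end{enumerate}
\end{assumption}

\begin{definition}[Associated function]\label{D.ass}
Consider, with $t$ as a parameter, the equation
\begin{equation}\label{ell}
F(x,t,p,\nabla p,D^2p)=0
\end{equation}
in the viscosity sense. We call it \emph{well posed} if the comparison principle holds for nonnegative semicontinuous sub- and supersolutions on bounded open sets, and if on every bounded open set $U$ of class $C^{1,1}$ it has a nonnegative solution in $C(\ol U)$ that vanishes on $\partial U$. This solution, extended by zero, is denoted by $p_{U,t}$.
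\end{definition}

If $F$ is nondecreasing in $z$, then \eqref{ell} is well posed by \cite[Sections III and V.1]{IL} and Perron's method. We write $p_U$ when the time is clear.

\begin{assumption}[Structure of $F$]\label{A2}
At least one of the following holds.
\begin{enumerate}[(A)]
\item $F$ is nondecreasing in $z$, and for $\delta\in(0,1)$,
\begin{equation}\label{star}
F(x,t,z,q,X)\ge0\quad\Longrightarrow\quad F(x,t,z,q,(1+\delta)X)\ge\delta\big(c_0-L(z+|q|)\big).
\end{equation}
\item $F$ is independent of $t$, equation \eqref{ell} is well posed, and
\begin{equation}\label{transl}
|\nabla p_U(x)|\le(1+L|\xi|)\,|\nabla p_{U+\xi}(x+\xi)|
\end{equation}
for all open sets $U\subseteq B_R$ of class $C^{1,1}$, all $x\in\partial U$ and all $|\xi|\le r_0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{R.TZ}
Alternative (A) is the new one. Alternative (B) is \cite[Assumption 1.5(ii)]{TZ}, together with the elliptic comparison principle used in that paper. We include it so that Theorem \ref{T.cp} contains \cite[Theorem 1.1]{TZ}, with the conventions of Remark \ref{R.def}.

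The condition on $V$ in \cite{TZ} implies \eqref{Vcond} with a linear $\omega$. It forces $V$ to be Lipschitz in $x$ and at most quadratic in $q$, and \eqref{Vcond} forces neither.

The sign of $F(x,0,0,0)$ is implicit in \cite{TZ}. Indeed, positivity of $p_U$ on small balls gives $F(x,0,0,0)\le0$. The boundary gradient of $p_{B_\rho(x)}$ is of order $\rho$ where this inequality is strict, and is $O(\rho^2)$ where it is not. By \eqref{transl} the set of points of equality is therefore open. It must be empty, because $p_U$ would vanish for a small ball $U$ inside it.

We do not know whether Theorem \ref{T.cp} holds for $d\ge2$ when \eqref{star} is deleted from (A).
\end{remark}

\subsection{Literature review}

Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{K03}. With the Laplacian in the interior, comparison principles are known for velocities of either sign \cite{K08}, for velocities that depend on space and time \cite{P}, and in the presence of sources and drifts \cite{KP,KPW}. For weak solutions with a variable source, see \cite{CKM}. When the free boundary is a graph, the problem can be recast as a nonlocal parabolic equation. This was done in \cite{CGS} for translation invariant, possibly nonlinear, operators; see also \cite{STT} for problems with a drift.

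Testing by sets was developed by Cardaliaguet \cite{C00}, by Cardaliaguet and Rouy \cite{CR}, and by Cardaliaguet and Ley \cite{CL}. Turanova and Zhang treated a variable linear operator in one dimension with positive velocity in \cite{TZ1}, and general dimensions in \cite{TZ}. The latter is the work closest to ours. Its examples are the operators $-\Delta p+v\cdot\nabla p+b(x)p-a(x)$ with $v$ constant, changes of variables of these, and linear operators on the line.

\begin{remark}
Several ingredients of the proofs come from earlier work. The matrix estimate in Lemma \ref{L.gap} is a variant of the argument of Ishii and Lions \cite{IL}, and concave changes of the unknown, as in Lemma \ref{L.strict}, are classical. The blow-up in Lemma \ref{L.slope} follows Caffarelli's analysis of regular boundary points \cite{CS}. Sup-convolutions for stationary free boundary problems with variable coefficients appear in \cite{AF}. The function $\beta$ in Section \ref{S.proof} describes a shrinking space-time ball with flattened top and bottom, a shape used by Kim and Po\v z\'ar \cite{KP}. Section \ref{S.ex} follows the scheme of \cite{C00,TZ}, and the counting argument at its end is familiar from level set theory.
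\end{remark}

\subsection{Outline}

Section \ref{S.def} contains the definitions, a local form of the flow inequalities, the passage from solutions to flows, and the examples. Theorems \ref{T.cp} and \ref{T.sol} are proved in Section \ref{S.cp}. Existence and uniqueness are the subject of Section \ref{S.ex}.

\section{Viscosity flows and viscosity solutions}\label{S.def}

Outside Section \ref{S.examples}, Assumptions \ref{A1} and \ref{A2} are in force. All bounded sets lie in a ball $B_R$, and we use the constants of the assumptions for a somewhat larger ball. Constants $C,c>0$ depend only on $F$ and $R$ unless we say otherwise.

\subsection{The pressure of a set}

Fix $\phi(x)=C-e^{k(x_1+R)}$, with $k$ and then $C$ so large that
\begin{equation}\label{phi}
\phi\ge1\quad\text{and}\quad-\cP^+(D^2\phi)-L|\nabla\phi|\ge1\qquad\text{in }B_R.
\end{equation}
There is a constant $M$ with $p_{U,t}\le M$ for all $U\subseteq B_R$ and all $t$. To see this, compare with a multiple of $\phi$ under (A), and with $p_{B_R}$ under (B). Since $F(x,t,0,0,0)<0$, a nonnegative upper semicontinuous function that is a subsolution of \eqref{ell} wherever it is positive is a subsolution in all of $\R^d$.

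\begin{lemma}[Growth near a ball]\label{L.ball}
Let $0<\rho\le1$.
\begin{enumerate}[(i)]
\item Let $0\le u\le M$ be a subsolution of \eqref{ell} in $\R^d$, supported in $B_R$, that vanishes in $B_\rho(z)$. Then $u\le C_\rho(|x-z|-\rho)_+$, where $C_\rho$ is nonincreasing in $\rho$.
\item If $v\ge0$ is a supersolution of \eqref{ell} in $B_\rho(z)\subseteq B_R$, then $v\ge c(\rho^2-|x-z|^2)$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $-\cP^+(D^2u)-L|\nabla u|\le C$. Let $\rho/2<\rho'<\rho$. For $k$ and then $H$ large, depending on $\rho$, the function $H(1-e^{-k(|x-z|-\rho')})$ is a strict supersolution of this inequality in $\{\rho'<|x-z|<\rho'+1\}$ and exceeds $M$ on the outer sphere. Compare, and let $\rho'\to\rho$. For (ii), the right-hand side is a subsolution when $c$ is small, because $F(x,t,0,0,0)\le-c_0$.
\end{proof}

The function $p_{U,t}$ belongs to $C^{1,\alpha}(\ol U)$, with a bound that depends on $U\subseteq B_R$ only through its $C^{1,1}$ character \cite[Theorem 1.1 and the remarks after it]{N}. By Lemma \ref{L.ball}(ii), its gradient on $\partial U$ is a positive multiple of the inner normal. We also use the Harnack inequality, interior H\"older estimates, the strong maximum principle and the Hopf lemma for Pucci inequalities \cite{CC,T}.

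For a compact set $A$ and a bounded open set $D$, define
\[
\ol p_{A,t}:=\inf_{U\supset A}p_{U,t},\qquad \ul p_{D,t}:=\sup_{U\Subset D}p_{U,t},
\]
where $U$ ranges over smooth bounded open sets. The function $\ol p_{A,t}$ is the limit of a decreasing sequence of continuous subsolutions. Hence it is an upper semicontinuous subsolution in $\R^d$, and it vanishes outside $A$. The function $\ul p_{D,t}$ is the limit of an increasing sequence. It is lower semicontinuous in $\R^d$ and, by the interior estimates, a continuous solution in $D$.

\subsection{Viscosity flows}

We call $\varphi\in C^\infty(\R^{d+1})$ \emph{admissible at time $t_0$} if $\nabla\varphi(\cdot,t_0)\ne0$ on $\{\varphi(\cdot,t_0)=0\}$, and $\varphi$ lies below a negative constant for $|x|$ large and $t$ near $t_0$. The sets $\Phi(t):=\{\varphi(\cdot,t)>0\}$ are then smooth and bounded for $t$ near $t_0$. At the zeros of $\varphi$ we put
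\[
\cK^\varphi:=\frac{\partial_t\varphi}{|\nabla\varphi|},\qquad
\cV^\varphi(x,t):=V\big(x,t,\nabla p_{\Phi(t),t}(x)\big).
\]
The first quantity is the outer normal velocity of $\Phi$, and the second is the velocity prescribed by \eqref{main}. If $\|\varphi_k-\varphi\|_{C^3}\to0$ and $(x_k,t_k)\to(x_0,t_0)$ are zeros of $\varphi_k$, then the $C^{1,\alpha}$ estimate and uniqueness for \eqref{ell} give
\begin{equation}\label{cont}
\cV^{\varphi_k}(x_k,t_k)\to\cV^\varphi(x_0,t_0).
\end{equation}

\begin{definition}[Jumps and touching]
Let $S\subseteq Q$ be closed. We say that $S$ \emph{has no jumps} if every $(x,t)\in S$ with $t>0$ is a limit of points of $S$ at times smaller than $t$.

A function $\varphi$ \emph{touches $S$ from outside} at $(x_0,t_0)\in S$, $t_0>0$, if $\varphi(x_0,t_0)=0$ and $\varphi\ge0$ on $S\cap\{t_1\le t\le t_0\}$ for some $t_1<t_0$. It \emph{touches a relatively open set $\Omega\subseteq Q$ from inside} if $-\varphi$ touches $\Omega^c$ from outside. We add the word \emph{locally} if $\varphi$ is only required to be defined and smooth, and to satisfy the inequality, near $(x_0,t_0)$, and $\nabla\varphi(x_0,t_0)\neq0$.
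\end{definition}

\begin{definition}[Viscosity flows]\label{D.flow}\
\begin{enumerate}[(i)]
\item A \emph{viscosity subflow} is a compact set $\Omega\subset Q$ with no jumps such that $\cK^\varphi\le\cV^\varphi$ at every point where an admissible $\varphi$ touches $\Omega$ from outside.
\item A \emph{viscosity superflow} is a bounded, relatively open set $\Omega\subset Q$ such that $\Omega^c$ has no jumps and $\cK^\varphi\ge\cV^\varphi$ at every point where an admissible $\varphi$ touches $\Omega$ from inside.
\item A \emph{viscosity flow} is a subflow $\Omega$ for which $\Omega^\circ$ is a superflow. It \emph{starts from} an open set $\Omega_0$ if $\Omega(0)=\ol{\Omega_0}$ and $\Omega_0\subseteq\Omega^\circ(0)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R.def}
The inequalities are those of \cite[Definition 2.3]{TZ}, required only for smooth test sets. We take subflows closed and superflows open, and we read external tangency as inclusion in the closure of the test set.

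The absence of jumps is a standard requirement (see, for example, \cite{KP}). It is not listed in \cite{TZ}, but it follows from a property used in the proof of Lemma 3.4 there, namely that a subflow cannot be touched with normal velocity $+\infty$, nor a superflow with $-\infty$. It cannot be dropped. For $V=|q|$, a stationary annulus whose hole is filled at one instant passes every test in (i), and it violates comparison.
\end{remark}

\subsection{Local tests}

Given $x_0$ and a unit vector $n$, let $\ell(x)=n\cdot(x-x_0)$. We say that a function $u$ has \emph{slope at most $a$ at $(x_0,n)$} if
\[
\liminf_{\sigma\to0}\ \sigma^{-1}\sup_{\ol B_\sigma(x_0)}(u-a\ell_+)\le0,
\]
and \emph{slope at least $a$} if this holds with $a\ell_+-u$ in place of $u-a\ell_+$.

\begin{lemma}[Barriers]\label{L.bar}
Let $\varphi$ be smooth near $(x_0,t_0)$, $t_0>0$, with $\varphi=0$ and $\nabla\varphi=n$ at that point. Let $0<\eta<a/20$, fix $N$ with $\lambda(N-1)>\Lambda(d-1)$, and set $\kappa=\eta/(2N)$ and
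\[
\psi^\pm:=(a\pm\eta)\varphi\pm\frac\kappa\sigma\big(|x-x_0|^2-N\varphi^2\big).
\]
For small $\sigma$, the following hold in $\ol B_\sigma(x_0)\times[t_0-\sigma^2,t_0]$.
\begin{enumerate}[(i)]
\item $\nabla\psi^\pm\ne0$, and $\pm F(x,t,z,\nabla\psi^\pm,D^2\psi^\pm)>0$ for all $z\in[0,M]$.
\item $\psi^+\ge a\varphi+\kappa|x-x_0|^2/\sigma$ where $\varphi\ge0$, and $\psi^-\le a\varphi_+-\kappa|x-x_0|^2/\sigma$ everywhere.
\end{enumerate}
Moreover:
\begin{enumerate}[(i),resume]
\item If $u$ has slope at most $a$ at $(x_0,n)$, then there are arbitrarily small $\sigma$ for which $u<\psi^+(\cdot,t_0)$ on $\partial B_\sigma(x_0)\cap\{\varphi(\cdot,t_0)\ge0\}$. If $v$ has slope at least $a$, then there are arbitrarily small $\sigma$ for which $v>\psi^-(\cdot,t_0)$ on $\partial B_\sigma(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the cylinder we have $|\varphi|\le2\sigma$ and $\nabla\varphi=n+O(\sigma)$. Hence
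\[
|\nabla\psi^\pm-(a\pm\eta)\nabla\varphi|\le5\eta,\qquad D^2\psi^\pm=\pm\frac{2\kappa}\sigma(I-Nn\otimes n)+O(1).
\]
Since $\cP^+(I-Nn\otimes n)<0$, this gives (i). The bound $\kappa N\varphi^2/\sigma\le\eta|\varphi|$ gives (ii). Part (iii) follows from (ii), because $\varphi_+(\cdot,t_0)=\ell_++O(\sigma^2)$ while the last term in (ii) equals $\kappa\sigma$ on $\partial B_\sigma(x_0)$.
\end{proof}

Note that $\nabla\psi^\pm=(a\pm\eta)n$ and $\cK^{\psi^\pm}=\cK^\varphi$ at $(x_0,t_0)$.

\begin{lemma}[Local tests]\label{L.local}
Let $a>0$, and write $n=\nabla\varphi/|\nabla\varphi|$ at $(x_0,t_0)$.
\begin{enumerate}[(i)]
\item If $\varphi$ touches a subflow $\Omega$ locally from outside at $(x_0,t_0)$, and $\ol p_{\Omega(t_0),t_0}$ has slope at most $a$ at $(x_0,n)$, then $\cK^\varphi(x_0,t_0)\le V(x_0,t_0,an)$.
\item If $\varphi$ touches a superflow $\Omega$ locally from inside at $(x_0,t_0)$, and $\ul p_{\Omega(t_0),t_0}$ has slope at least $a$ at $(x_0,n)$, then $\cK^\varphi(x_0,t_0)\ge V(x_0,t_0,an)$.
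\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\nabla\varphi(x_0,t_0)=n$. Take $\psi^\pm$ from Lemma \ref{L.bar}, with $\sigma$ small and as in part (iii), and let $B=B_\sigma(x_0)$. Functions are evaluated at time $t_0$ unless another time is mentioned.

\medskip\noindent{\bf Step 1.} We describe a gluing construction. Let $A$ be compact, and let $E$ be closed with bounded complement, with $A\cap E=\{x_0\}$. Let $\psi$ be one of $\psi^\pm$, and suppose that $\psi\ge0$ on $A$ and $\psi\le0$ on $E$ within some neighborhood of $x_0$ contained in $B$. Choose a cutoff $0\le\chi(x)\le1$ supported in this neighborhood and equal to $1$ on an open ball $B'\ni x_0$. Choose a smooth $g(x)$ equal to $1$ on $A\setminus B'$ and to $-1$ on $E\setminus B'$. For $t$ near $t_0$ put
\[
\tilde\varphi(x,t):=\chi(x)\psi(x,t)+(1-\chi(x))(g(x)-c),
\]
where $c\in(-1,1)$ is a regular value of $g+\chi\psi/(1-\chi)$ on $\{\chi<1\}$, given by Sard's theorem. On $\{\chi=1\}$ we have $\nabla\tilde\varphi=\nabla\psi\ne0$. So $\tilde\varphi$ is admissible at $t_0$, it equals $\psi$ near $(x_0,t_0)$, and the set $W:=\{\tilde\varphi(\cdot,t_0)>0\}$ satisfies $A\subseteq\ol W$ and $W\cap E=\emptyset$.

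\medskip\noindent{\bf Step 2.} To prove (i), let $A=\Omega(t_0)$. On the compact set $A\cap\partial B$ we have $\ol p_{A,t_0}<\psi^+$. By monotone convergence and compactness, $p_U<\psi^+$ there for some smooth $U\supset A$. Set
\[
E:=U^c\cup\{x\in\ol B:\psi^+\le0\}\cup\{x\in\partial B:p_U\ge\psi^+\}.
\]
By Lemma \ref{L.bar}(ii), $A\cap E=\{x_0\}$, and Step 1 applies with $\psi=\psi^+$. For $t\le t_0$ near $t_0$ we have $\psi^+(\cdot,t)\ge0$ on $\Omega(t)\cap B$, and $g>c$ on $\Omega(t)\setminus B'$ because $\Omega$ is compact. Thus $\tilde\varphi$ touches $\Omega$ from outside at $(x_0,t_0)$.

Since $W\cap E=\emptyset$, we have $p_W\le p_U$, and $p_W\le\psi^+$ on $\partial(W\cap B)$. By Lemma \ref{L.bar}(i), $p_W\le\psi^+$ in $W\cap B$. Therefore $\nabla p_W(x_0)=a'n$ with $0<a'\le a+\eta$, and at $(x_0,t_0)$,
\[
\cK^\varphi=\cK^{\tilde\varphi}\le V(x_0,t_0,a'n)\le V(x_0,t_0,(a+\eta)n).
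\]
Let $\eta\to0$.

\medskip\noindent{\bf Step 3.} To prove (ii), choose in the same way a smooth $U\Subset\Omega(t_0)$ with $p_U>\psi^-$ on $\partial B$. Apply Step 1 with
\[
\psi=\psi^-,\qquad E=\Omega(t_0)^c,\qquad A=\ol U\cup\{x\in\ol B:\psi^-\ge0\},
\]
which is allowed by Lemma \ref{L.bar}(ii). For $t\le t_0$ near $t_0$, the compact set $\{g\ge c\}\setminus B'$ lies in $\Omega(t)$, and $\psi^-(\cdot,t)\le0$ on $B\setminus\Omega(t)$. So $\tilde\varphi$ touches $\Omega$ from inside.

Now $W$ contains $U$ and $B\cap\{\psi^->0\}$. Hence $p_W>\psi^-$ on $\partial B$, and $p_W\ge\psi^-$ in $B$ by Lemma \ref{L.bar}(i). Thus $\nabla p_W(x_0)=a'n$ with $a'\ge a-\eta$, and we conclude as in Step 2.
\end{proof}

\subsection{Viscosity solutions}

The following is \cite[Definition 2.5]{TZ} for bounded supports, with jumps excluded as in Remark \ref{R.def}. We require nothing on the free boundary when the gradient of the test function vanishes.

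\begin{definition}[Viscosity solutions]\label{D.sol}
Below, $\zeta$ is smooth and $t_0\in(0,T]$.
\begin{enumerate}[(i)]
\item An upper semicontinuous $u:Q\to[0,\infty)$ is a \emph{viscosity subsolution} if $\Omega=\ol{\{u>0\}}$ is compact with no jumps, and the following holds. If $u-\zeta$ has a local maximum relative to $\Omega\cap\{t\le t_0\}$ at $(x_0,t_0)\in\Omega$, and $F(x_0,t_0,u,\nabla\zeta,D^2\zeta)>0$ there, then at that point $u=0$, and either $\nabla\zeta=0$ or $\cK^\zeta\le V(x_0,t_0,\nabla\zeta)$.
\item A lower semicontinuous $v:Q\to[0,\infty)$ is a \emph{viscosity supersolution} if $\{v>0\}$ is bounded, $\{v=0\}$ has no jumps, and the following holds. If $v-\zeta$ has a local minimum relative to $\{t\le t_0\}$ at $(x_0,t_0)$, and $F(x_0,t_0,v,\nabla\zeta,D^2\zeta)<0$ there, then at that point $v=0$, and either $\nabla\zeta=0$ or $\cK^\zeta\ge V(x_0,t_0,\nabla\zeta)$.
\end{enumerate}
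\end{definition}

\begin{lemma}[From solutions to flows]\label{L.conv}
If $u$ is a viscosity subsolution, then $\ol{\{u>0\}}$ is a subflow. If $v$ is a viscosity supersolution, then $\{v>0\}$ is a superflow.
\end{lemma}

\begin{proof}
For $t_0>0$, the function $u(\cdot,t_0)$ is a subsolution of \eqref{ell}. Indeed, suppose that $u(\cdot,t_0)-\zeta$ has a strict local maximum at a point where $u>0$. Maximize $u(x,t)-\zeta(x)-k(t-t_0)^2$ near that point over $t\le t_0$. As $k\to\infty$, the maximum points converge to it and the values of $u$ converge too, so the interior inequality passes to the limit. In particular $u\le M$ for $t>0$. Likewise, $v(\cdot,t_0)$ is a supersolution in its positive set.

Let an admissible $\varphi$ touch $\Omega=\ol{\{u>0\}}$ from outside at $(x_0,t_0)$, with $\nabla\varphi(x_0,t_0)=n$ a unit vector. Let $U=\Phi(t_0)$ and $\nabla p_U(x_0)=an$. By Lemma \ref{L.ball}(i), $u(\cdot,t_0)=0$ on $\partial U$. So $u(\cdot,t_0)\le p_U$, and $u(\cdot,t_0)$ has slope at most $a$ at $(x_0,n)$.

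Take $\psi^+$ and $B=B_\sigma(x_0)$ as in Lemma \ref{L.bar}(iii). By upper semicontinuity, $u<\psi^+$ on $\Omega(t)\cap\partial B$ for $t\le t_0$ near $t_0$. Since $\psi^+\ge0$ on $\Omega(t)\cap\ol B$, a positive maximum of $(u-\psi^+)(\cdot,t)$ over this set would be a local maximum in $\R^d$. Lemma \ref{L.bar}(i) rules this out. Hence $u-\psi^+$ has a local maximum relative to $\Omega\cap\{t\le t_0\}$ at $(x_0,t_0)$, and Definition \ref{D.sol} gives $\cK^\varphi\le V(x_0,t_0,(a+\eta)n)$. Let $\eta\to0$.

If instead $\varphi$ touches $\{v>0\}$ from inside, then $v(\cdot,t_0)\ge p_U$ has slope at least $a$. By Lemma \ref{L.bar}(iii) and lower semicontinuity, $v>\psi^-$ on $\partial B$ for $t\le t_0$ near $t_0$. At a positive maximum of $(\psi^--v)(\cdot,t)$ in $B$ we would have $\varphi>0$ by Lemma \ref{L.bar}(ii), hence $v>0$, contrary to Lemma \ref{L.bar}(i). So $v-\psi^-$ has a local minimum relative to $\{t\le t_0\}$ at $(x_0,t_0)$, and $\cK^\varphi\ge V(x_0,t_0,(a-\eta)n)$. Let $\eta\to0$.
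\end{proof}

\subsection{Examples}\label{S.examples}

\begin{lemma}[Examples of $F$ and $V$]\label{L.examples}
Let $F$ satisfy Assumption \ref{A1}(i) and be nondecreasing in $z$. Then \eqref{star} holds, after adjusting $c_0$ and $L$, in each of the following cases:
\begin{enumerate}[(i)]
\item $F$ is convex in $X$, for instance linear;
\item $F=\inf_\alpha\sup_\beta\{-\tr(A^{\alpha\beta}(x,t)X)-f^{\alpha\beta}(x,t,z,q)\}$, where the $f^{\alpha\beta}$ are uniformly Lipschitz in $(z,q)$ and $f^{\alpha\beta}(x,t,0,0)\ge c_0$;
\item $d=1$.
\end{enumerate}
Assumption \ref{A1}(ii) holds for $V=a(x,t)|q|^m+b(x,t,q/|q|)$, where $m>0$ is arbitrary, $a>0$ is Lipschitz, and $b$ is continuous and uniformly log-Lipschitz in $(x,t)$.
\end{lemma}

\begin{proof}
Write $F(X)$ for $F(x,t,z,q,X)$, and let $\mu=c_0-L(z+|q|)$, so that $-F(0)\ge\mu$. In case (i), convexity gives $F((1+\delta)X)\ge(1+\delta)F(X)+\delta\mu$. In case (ii), the same inequality holds for each operator in braces, and therefore for $F$.

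In case (iii), let $X_*$ be the zero of $F$. If $F(X)\ge0$, then $X\le X_*$, so
\[
F((1+\delta)X)\ge F((1+\delta)X_*)\ge\delta\min\{-\lambda X_*,-\Lambda X_*\}\ge\delta\min\{\lambda\mu/\Lambda,\ \Lambda\mu/\lambda\}.
\]

For $V$ and small $r$, the difference $V(x,t,(1+r)q)-V(y,s,q)$ is at most a constant times $r|q|^m+r\log(1/r)$. Moreover, $|q|^m$ is at most a constant times $1+|V(y,s,q)|$.
\end{proof}

\begin{lemma}[Failure of the translation hypothesis]\label{L.counter}
Let $d=2$, $a(x)=1+\frac12\sin x_1$, and $F=-X_{11}-a(x)X_{22}-1$. For each $\xi=(s,0)$ with $0<s<1$, the ratio $|\nabla p_U(x)|/|\nabla p_{U+\xi}(x+\xi)|$ is unbounded over smooth $U\subset B_3$ and $x\in\partial U$. Thus $F$ satisfies (A) but not (B).
\end{lemma}

\begin{proof}
For small $\eps>0$, let $h=x_1^2-x_2^2-\eps$ and $W_j=\{h>0,\ 0<x_1<j\}$. Choose a smooth $U$ with $W_1\subset U\subset W_2$. Then $x_\eps=(\sqrt\eps,0)\in\partial U$.

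There is $\tau=\tau(s)>0$ with $a(\cdot+\xi)\ge1+\tau$ on $W_2$. So $-h_{11}-a(\cdot+\xi)h_{22}\ge2\tau$ there, and $p_{U+\xi}(\cdot+\xi)\le h/(2\tau)$ in $U$. On the other hand, $w=h\log(1/x_1)$ vanishes on $\partial W_1$, and in $W_1$,
\[
-w_{11}-aw_{22}=4-h/x_1^2+\sin x_1\log(1/x_1)\le5.
\]
Hence $p_U\ge w/5$ in $W_1$. Taking normal derivatives at $x_\eps$ gives
\[
|\nabla p_{U+\xi}(x_\eps+\xi)|\le\sqrt\eps/\tau,\qquad|\nabla p_U(x_\eps)|\ge\tfrac15\sqrt\eps\log(1/\eps).\qedhere
\]
\end{proof}

\section{Comparison principle for viscosity flows}\label{S.cp}

We first compare the pressures of two sets at a positive distance, and then follow that distance in time. In this section $r_1\in(0,1)$ denotes a small constant depending only on $F$ and $R$, and on $\Gamma$ in Lemma \ref{L.strict}.

\subsection{Pressures of separated sets}

\begin{lemma}[Strict supersolutions]\label{L.strict}
Assume (A), and let $\Gamma\ge1$. There are $C$ and $r_1$, depending also on $\Gamma$, with the following property. If $0<r\le r_1$ and $0\le v\le M$ is a continuous supersolution of \eqref{ell} at time $s$ in an open set $D\subseteq B_R$, then there is a continuous $w$ with $v\le w\le(1+Cr)v$ and
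\[
F(y,s,w,\nabla w,D^2w)\ge\Gamma r(1+|\nabla w|)\quad\text{in }D
\]
in the viscosity sense.
\end{lemma}

\begin{proof}
With $\phi$ as in \eqref{phi}, and constants $N,H$ to be chosen, set
\[
h(b)=H(1-e^{-Nb}),\qquad w=v+r\phi\,h(v).
\]
Then $v\le w\le(1+rHN\|\phi\|_\infty)v$. A smooth function that touches $w$ from below at $y$ has the form $\tilde\zeta=\zeta+r\phi h(\zeta)$, where $\zeta$ is smooth and touches $v$ from below at $y$. At that point write $b=v$, $q=\nabla\zeta$, $X=D^2\zeta$ and $\delta=r\phi h'(b)$. We will take $r_1$ so small that $\delta<1$. Since $h''=-Nh'$,
\begin{align*}
\nabla\tilde\zeta&=(1+\delta)q+rh\nabla\phi,\\
D^2\tilde\zeta&=(1+\delta)X-N\delta\,q\otimes q+rh'(q\otimes\nabla\phi+\nabla\phi\otimes q)+rhD^2\phi .
\end{align*}
We have $F(y,s,b,q,X)\ge0$ and $rh'\le\delta$. Monotonicity in $z$, Assumption \ref{A1}(i), \eqref{star} and \eqref{phi} therefore give
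\[
J:=F(y,s,w,\nabla\tilde\zeta,D^2\tilde\zeta)\ge rh(b)+\delta\big(c_0-Lb-C_1|q|+\lambda N|q|^2\big),
\]
where $C_1=2L+2\Lambda\|\nabla\phi\|_\infty$. Let $b_0=c_0/(4L)$, and fix $N$ so large that
\[
c_0-C_1|q|+\lambda N|q|^2\ge\frac{c_0}2+|q|\ \text{ for all }q,\qquad e^{-Nb_0}\big(1+NLM\|\phi\|_\infty\big)\le\frac12 .
\]
If $b\le b_0$, then $J\ge\delta(c_0/4+|q|)$. If $b>b_0$, then $rh(b)-\delta Lb\ge rH/2$, so $J\ge rH/2+\delta|q|$. Because $\delta\ge rHNe^{-NM}$, in both cases $J\ge c_1rH(1+|q|)$ with $c_1>0$ independent of $H$.

Choose $H=2\Gamma/c_1$. Then choose $r_1$ so that $\delta<1$ and $rH\|\nabla\phi\|_\infty\le1$. This gives $1+|\nabla\tilde\zeta|\le2(1+|q|)$, and the lemma follows.
\end{proof}

The next lemma is the central estimate. Its constant does not depend on the shape of the sets.

\begin{lemma}[Comparison across a gap]\label{L.gap}
Assume (A). Let $A$ be compact and $D\subseteq B_R$ open, and suppose that $0<r\le r_1$, $\dist(A,D^c)\ge r$ and $|t-s|\le r$. Then
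\[
\ol p_{A,t}(x)\le(1+Cr)\,\ul p_{D,s}(y)\qquad\text{whenever }y\in D\text{ and }|x-y|\le r.
\]
\end{lemma}

\begin{proof}
Let $u=\ol p_{A,t}$. Let $w$ be given by Lemma \ref{L.strict} for $v=\ul p_{D,s}$, with $\Gamma$ to be chosen. Since $w$ is continuous in $D$, it suffices to prove, for each $r'\in(r/2,r)$, that $u(x)\le w(y)$ whenever $x\in A$ and $|x-y|\le r'$. Suppose this is false.

\medskip\noindent{\bf Step 1.} Fix $r''\in(r',r)$, and let $\theta(\xi)=k(|\xi|-r')_+^3$ with $k(r''-r')^3>M$. On the compact set $\{x\in A,\ |x-y|\le r''\}$, the function
\[
u(x)-w(y)-\theta(x-y)
\]
has a positive maximum, at some point $(\bar x,\bar y)$. By the choice of $k$ we have $|\bar x-\bar y|<r''$. As $u=0$ outside $A$, this is a local maximum in $\R^d\times D$. Also $b:=w(\bar y)<u(\bar x)\le M$.

Let $q=\nabla\theta(\bar x-\bar y)$ and $G=D^2\theta(\bar x-\bar y)\ge0$. If $q\ne0$, then $|\bar x-\bar y|>r/2$, and we put $e=q/|q|$. If $q=0$, then $G=0$, and we let $e$ be any unit vector. In both cases
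\[
G\zeta\cdot\zeta\le\frac{2|q|}r|\zeta|^2\qquad\text{for }\zeta\perp e .
\]
Apply the theorem on sums \cite[Theorem 3.2]{CIL}, with its parameter small compared with $1/\|G\|$. It gives $X,Y\in\mathbb M^d$ such that
\begin{equation}\label{sums}
X\xi\cdot\xi-Y\xi'\cdot\xi'\le2G(\xi-\xi')\cdot(\xi-\xi')\qquad\text{for all }\xi,\xi'\in\R^d,
\end{equation}
and such that $F(\bar x,t,u(\bar x),q,X)\le0$ and $F(\bar y,s,b,q,Y)\ge\Gamma r(1+|q|)$. In particular $Z:=Y-X\ge0$. By monotonicity in $z$ and ellipticity,
\begin{equation}\label{two}
F(\bar x,t,b,q,X)\le0,\qquad F(\bar y,s,b,q,X)\ge\Gamma r(1+|q|)+\lambda\|Z\|.
\end{equation}

\medskip\noindent{\bf Step 2.} We estimate $X$. Let
\[
\mathcal N:=\sup\{X\xi\cdot\zeta:\ |\xi|\le1,\ |\zeta|\le1,\ \zeta\perp e\}.
\]
For such $\xi,\zeta$ and for $\tau\in(0,1]$, apply \eqref{sums} to the pair $\xi+\tau\zeta$, $\xi-\tau\zeta$. The left-hand side equals $4\tau X\xi\cdot\zeta-Z(\xi-\tau\zeta)\cdot(\xi-\tau\zeta)$, and the right-hand side is at most $16\tau^2|q|/r$. Hence
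\begin{equation}\label{Nest}
\mathcal N\le\frac{\|Z\|}\tau+\frac{4\tau|q|}r .
\end{equation}
The matrix $X$ differs from $(Xe\cdot e)\,e\otimes e$ by at most $2\mathcal N$ in norm. By ellipticity, the first inequality in \eqref{two} then gives $Xe\cdot e\ge-C(1+|q|+\mathcal N)$. The second has a nonnegative right-hand side, so it gives $Xe\cdot e\le C(1+|q|+\mathcal N)$. Thus $\|X\|\le C(1+|q|+\mathcal N)$, with $C$ independent of $\Gamma$.

\medskip\noindent{\bf Step 3.} Subtract the inequalities in \eqref{two}, and use $|\bar x-\bar y|+|t-s|\le2r$:
\[
\Gamma r(1+|q|)+\lambda\|Z\|\le2Lr(1+M+|q|+\|X\|)\le C_2r(1+|q|+\mathcal N).
\]
Here $C_2$ is independent of $\Gamma$. Take $\tau=C_2r/\lambda$, which is at most $1$ if $r_1$ is small. By \eqref{Nest}, $C_2r\mathcal N\le\lambda\|Z\|+4C_2^2r|q|/\lambda$. It follows that $\Gamma\le C_2+4C_2^2/\lambda$. Choosing $\Gamma$ larger than this number gives a contradiction.
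\end{proof}

We now pass from values to slopes. This is the only place where the two alternatives of Assumption \ref{A2} need substantially different arguments.

\begin{lemma}[Slopes at closest points]\label{L.slope}
Let $A$ be compact and $D\subseteq B_R$ open. Let $x_0\in A$ and $y_0\in D^c$ satisfy
\[
r:=|x_0-y_0|=\dist(A,D^c)\in(0,r_1],
\]
and let $n=(x_0-y_0)/r$ and $|t-s|\le r$. Then there is $a>0$ such that $\ul p_{D,s}$ has slope at least $a$ at $(y_0,n)$, and $\ol p_{A,t}$ has slope at most $(1+C_*r)a$ at $(x_0,n)$. The constant $C_*\ge2$ depends only on $F$ and $R$.
\end{lemma}

\begin{proof}
Write $u=\ol p_{A,t}$ and $v=\ul p_{D,s}$. Note that $u=0$ in $B_r(y_0)$ and that $B_r(x_0)\subseteq D$.

\medskip\noindent{\bf Case (A).} Let $\alpha$ be the infimum of the numbers $a'\ge0$ such that $u$ has slope at most $a'$. It is finite by Lemma \ref{L.ball}(i), and the definition of slope shows that it is attained. By Lemma \ref{L.ball}(ii), $v$ has slope at least some positive number, so we are done if $\alpha=0$. Assume $\alpha>0$.

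Let $\ell(x)=n\cdot x$ and $B^+=B_1\cap\{\ell>0\}$. Choose $\sigma_k\to0$ such that the functions
\[
u_k(x)=\sigma_k^{-1}u(x_0+\sigma_kx),\qquad v_k(x)=\sigma_k^{-1}v(y_0+\sigma_kx)
\]
satisfy $u_k\le\alpha\ell_++o(1)$ on $\ol B_1$. On each compact subset of $\{\ell>0\}$ and for large $k$, the function $v_k\ge0$ is continuous and satisfies
\[
\cP^-(D^2v_k)\le C\sigma_k(1+|\nabla v_k|),\qquad\cP^+(D^2v_k)\ge-C\sigma_k(1+|\nabla v_k|).
\]
By the Harnack inequality and the H\"older estimate, we may pass to a subsequence along which $v_k$ converges locally uniformly in $B^+$. The limit $\bar v$ is either continuous or identically $+\infty$. Let $\bar u$ be the upper half-relaxed limit of $u_k$ along this subsequence. Then $\bar u\le\alpha\ell_+$ and $\cP^+(D^2\bar u)\ge0$ in $B_1$.

We claim that $\bar u=\alpha\ell$ in $B^+$. Otherwise, the strong maximum principle and the Hopf lemma, applied to the nonnegative supersolution $\alpha\ell-\bar u$, give $\eta\in(0,\alpha)$ with $\bar u\le(\alpha-\eta)\ell_+$ on $\ol B_{1/2}$. Then $u_k\le(\alpha-\eta)\ell_++o(1)$ on $\ol B_{1/2}$. So $u$ has slope at most $\alpha-\eta$, against the choice of $\alpha$.

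Lemma \ref{L.gap} gives $u_k\le(1+C_*r)v_k$ on compact subsets of $B^+$ for large $k$. Hence $\bar v\ge a\ell$ in $B^+$, where $a=\alpha/(1+C_*r)$. Since $v_k\ge0$, it follows that $v_k\ge a\ell_+-o(1)$ on $\ol B_{1/2}$. Thus $v$ has slope at least $a$.

\medskip\noindent{\bf Case (B).} Here we argue as in \cite{TZ}, using Ilmanen's interposition lemma in the form of \cite[Proposition 3.1]{CL}. It states the following. Let a compact set $K_1$ lie in the interior of a closed set $K_2$, and let $z_1\in K_1$ and $z_2\in\partial K_2$ realize $\dist(K_1,\partial K_2)$. Then there is an open set $\Sigma$ of class $C^{1,1}$ with $K_1\subseteq\ol\Sigma$, $z_1\in\partial\Sigma$ and $\Sigma+z_2-z_1\subseteq K_2$.

Apply this with
\[
K_1=A+\ol B_{r/3},\qquad K_2=\{\dist(\cdot,D^c)\ge r/3\},\qquad z_j=x_0-jrn/3 .
\]
Since $\ol B_{r/3}(x_0)\subseteq\ol\Sigma$, the inner normal of $\Sigma$ at $z_1$ is $n$. The set $U=\Sigma+rn/3$ satisfies $A\subseteq\ol U$, $x_0\in\partial U$ and $U-rn\subseteq D$. By Lemma \ref{L.ball}(i), $u=0$ on $\partial U$. Comparison gives $u\le p_U$ and $v\ge p_{U-rn}$. The conclusion now follows from \eqref{transl}, with $a=|\nabla p_{U-rn}(y_0)|$.
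\end{proof}

\subsection{Proof of comparison}\label{S.proof}

The speed of a flow need not be bounded, since small holes can close with infinite speed \cite{CKM}. It is bounded in the following sense at each fixed scale.

\begin{lemma}[Finite speed]\label{L.speed}
For each $\rho\in(0,1)$ there is $m_\rho>0$, depending also on $F$, $V$ and $R$, with the following property. Let $S$ be a subflow in $B_R\times[0,T]$, or the complement of a superflow in that set. If $t\le t'$, $r\le1$ and $r-m_\rho(t'-t)\ge\rho$, then for every $z\in\R^d$,
\[
\dist(z,S(t))\ge r\quad\Longrightarrow\quad\dist(z,S(t'))\ge r-m_\rho(t'-t).
\]
\end{lemma}

\begin{proof}
Let $0<\delta<\rho/2$ and $h(\tau)=r-\delta-m_\rho(\tau-t)$. Suppose that there is a first time $t_0\in(t,t']$ with $\dist(z,S(t_0))\le h(t_0)$. Since $S$ has no jumps, equality holds. Let $x_0\in S(t_0)$ be a closest point to $z$, and let $\varphi(x,\tau)=|x-z|-h(\tau)$.

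If $S$ is a subflow, then $\varphi$ touches it locally from outside at $(x_0,t_0)$. Lemmas \ref{L.ball}(i) and \ref{L.local}(i) give $m_\rho\le V(x_0,t_0,C_{\rho/2}\,n)$ for a unit vector $n$. If $S^c$ is a superflow, then $-\varphi$ touches it locally from inside. Lemmas \ref{L.ball}(ii) and \ref{L.local}(ii) give $-m_\rho\ge V(x_0,t_0,c\rho\,n)$ for a unit vector $n$. By continuity of $V$, both are impossible if $m_\rho$ is large. Finally let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.cp}]
The function
\[
\varrho(t,s):=\dist\big(\Omega_1(t),\Omega_2(s)^c\big)
\]
is lower semicontinuous on $[0,T]^2$, and $\varrho(0,0)>0$. Apply Lemma \ref{L.speed} first to $\Omega_1$ and then to $\Omega_2^c$. For $t'\ge t$, $s'\ge s$ and $r\le1$, this gives
\begin{equation}\label{fs}
\varrho(t,s)\ge r\quad\Longrightarrow\quad\varrho(t',s')\ge r-m_\rho(t'-t+s'-s),
\end{equation}
as long as the last expression is at least $\rho$. Hence there is $\eps_0>0$, with the dependence stated in the theorem, such that
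\[
\varrho(t,s)>2\eps_0\ \text{ for }t,s\le\eps_0,\qquad2\eps_0\le r_1,\qquad2C_*\eps_0\le r_0,\qquad\omega(2C_*\eps_0)\le1 .
\]
Let $\eps(t)$ solve $\eps'=-2\omega(2C_*\eps)$ with $\eps(0)=\eps_0$. By the Osgood condition, $\eps>0$ on $[0,T]$. Define
\[
\beta(t,s):=\eps(t)+\sqrt{\eps(t)^2-(t-s)^2}\quad\text{on }\mathcal S:=\{(t,s)\in[0,T]^2:|t-s|\le\eps(t)\}.
\]
We will show that $\varrho>\beta$ on $\mathcal S$. Taking $s=t$ then proves the theorem.

Suppose instead that the compact set $\{\varrho\le\beta\}$ is nonempty, and choose a point $(t_0,s_0)$ in it with $t_0+s_0$ minimal. By the choice of $\eps_0$, both $t_0$ and $s_0$ are positive. Write $\bar\eps=\eps(t_0)$.

\medskip\noindent{\bf Step 1.} We claim that $|t_0-s_0|<\bar\eps$ and $\varrho(t_0,s_0)=\beta(t_0,s_0)$.

If $|t_0-s_0|=\bar\eps$, decrease the larger of the two times by a small $\tau>0$. The new point lies in $\mathcal S$, and there $\varrho>\beta\ge\bar\eps+\sqrt{\bar\eps\tau}$. By \eqref{fs},
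\[
\varrho(t_0,s_0)\ge\bar\eps+\sqrt{\bar\eps\tau}-m_{\bar\eps/2}\,\tau>\bar\eps=\beta(t_0,s_0),
\]
a contradiction. So $|t_0-s_0|<\bar\eps$. Now \eqref{fs} gives $\varrho(t_0,s_0)\ge\beta(t_0-\tau,s_0)-m_{\bar\eps/2}\,\tau$ for small $\tau$, and the claim follows as $\tau\to0$.

\medskip\noindent{\bf Step 2.} Let $r=\beta(t_0,s_0)$, so that $|t_0-s_0|<r\le2\bar\eps$. Choose $x_0\in\Omega_1(t_0)$ and $y_0\in\Omega_2(s_0)^c$ with $|x_0-y_0|=r$, and let $n=(x_0-y_0)/r$. By the minimality of $t_0+s_0$, the function
\[
\varphi_1(x,t)=|x-y_0|-\beta(t,s_0)
\]
touches $\Omega_1$ locally from outside at $(x_0,t_0)$, and the function
\[
\varphi_2(y,s)=\beta(t_0,s)-|y-x_0|
\]
touches $\Omega_2$ locally from inside at $(y_0,s_0)$. Both have spatial gradient $n$ at the contact point. Lemmas \ref{L.slope} and \ref{L.local} give $a>0$ such that, at $(t_0,s_0)$,
\[
-\beta_t\le V\big(x_0,t_0,(1+C_*r)an\big),\qquad\beta_s\ge V(y_0,s_0,an).
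\]
Let $\bar\omega=\omega(2C_*\bar\eps)\le1$. The map $\upsilon\mapsto\upsilon+\bar\omega(1+|\upsilon|)$ is nondecreasing, and $|x_0-y_0|+|t_0-s_0|\le C_*r$. So \eqref{Vcond}, applied with $C_*r$ in place of $r$, yields
\[
-\beta_t\le\beta_s+\bar\omega(1+|\beta_s|).
\]
On the other hand, with $\Delta=\sqrt{\bar\eps^2-(t_0-s_0)^2}$ we have $\beta_s=(t_0-s_0)/\Delta$ and
\[
\beta_t+\beta_s=\eps'(t_0)\Big(1+\frac{\bar\eps}\Delta\Big)\le-2\bar\omega(1+|\beta_s|).
\]
Since $\bar\omega>0$, the last two inequalities are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.sol}]
The first assertion is Lemma \ref{L.conv}. If $\Omega_1(0)\subseteq\Omega_2(0)$, then Theorem \ref{T.cp} shows that $u(\cdot,t)$ vanishes outside $\Omega_2(t)$. For $t>0$, comparison for \eqref{ell} in $\Omega_2(t)$ gives $u(\cdot,t)\le v(\cdot,t)$.
\end{proof}

\section{Existence and uniqueness}\label{S.ex}

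\subsection{Maximal flows}

\begin{lemma}[Enlarging a subflow]\label{L.attach}
Let $\Omega$ be a subflow, let $\psi$ be admissible at all times in $[t_1,t_2]\subseteq[0,T]$, and let $P=\{\psi\ge0\}\cap\{t_1\le t\le t_2\}$. Suppose that $P(t_1)\subseteq\Omega(t_1)$, and that $\cK^\psi\le\cV^\psi$ at the zeros of $\psi$ in $P\setminus\Omega$. Then $\Omega\cup P$ is a subflow.
\end{lemma}

\begin{proof}
Every point of $P\setminus\Omega$ has $t>t_1$ and is a limit of earlier points of $P$, so $\Omega\cup P$ has no jumps. Let an admissible $\varphi$ touch $\Omega\cup P$ from outside at $(x_0,t_0)$. If this point belongs to $\Omega$, then $\varphi$ touches $\Omega$, and the required inequality holds. Otherwise $t_0>t_1$ and $\psi(x_0,t_0)=0$. The set $\{\psi(\cdot,t_0)>0\}$ lies in $\Phi(t_0)$, and the two have the same normal at $x_0$. Then $\cK^\varphi\le\cK^\psi\le\cV^\psi\le\cV^\varphi$ at $(x_0,t_0)$. The first inequality holds because $\varphi\ge0$ on $P$ at earlier times, and the last by comparison for \eqref{ell} and the monotonicity of $V$.
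\end{proof}

\begin{proof}[Proof of Theorem \ref{T.ex}]
We first check the assertion about small $T$. Let $\ol{\Omega_0}\subset B_R$, and consider $\{|x|<R+mt\}$ for $t\le1/m$. If an admissible $\varphi$ touches this set from inside, then $\cK^\varphi\ge m$, while Lemma \ref{L.ball}(i) bounds $\cV^\varphi$ from above independently of $m$. So it is a superflow for large $m$.

Let $\mathcal F$ be the family of subflows with initial slice in $\ol{\Omega_0}$. It contains $\ol{\Omega_0}\times\{0\}$, and its members lie in $\Omega^*$ by Theorem \ref{T.cp}. Let $\Omega$ be the closure of their union, which is compact.

\medskip\noindent{\bf Step 1.} We show that $\Omega\in\mathcal F$. Suppose that a ball $B_r(x_0)$, $r\le1$, misses $\Omega(t)$ for all $t<t_0$ close to $t_0$. Apply Lemma \ref{L.speed} to every member of $\mathcal F$, starting from a time just before $t_0$. It follows that $B_{r/2}(x_0)$ misses all of them throughout a neighborhood of $t_0$, so $(x_0,t_0)\notin\Omega$. Thus $\Omega$ has no jumps. The same argument, started at time $0$, gives $\Omega(0)=\ol{\Omega_0}$.

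Let an admissible $\varphi$ touch $\Omega$ from outside at $(x_0,t_0)$, on the time interval $[t_1,t_0]$. Put
\[
\zeta(x,t)=1-e^{-|x-x_0|^2-(t-t_0)^2},
\]
and fix a small $\eta>0$. Choose $\Omega^k\in\mathcal F$ and points $(x_k,\tau_k)\in\Omega^k$ converging to $(x_0,t_0)$. Let $\mu_k$ be the minimum of $\varphi+\eta\zeta$ over $\Omega^k\cap\{t_1\le t\le\tau_k\}$. Any limit of minimum points lies in $\Omega\cap\{t_1\le t\le t_0\}$ and satisfies $\varphi+\eta\zeta\le0$, so it equals $(x_0,t_0)$. Hence $\mu_k\to0$, and $\varphi+\eta\zeta-\mu_k$ touches $\Omega^k$ from outside at points converging to $(x_0,t_0)$. Letting $k\to\infty$ and then $\eta\to0$, we obtain $\cK^\varphi\le\cV^\varphi$ at $(x_0,t_0)$ from \eqref{cont}.

\medskip\noindent{\bf Step 2.} Suppose that $\ol B_r(z)\subseteq\Omega(t_1)$ with $r\le1$. Consider the ball $\{|x-z|\le r-m(t-t_1)\}$ for $t_1\le t\le\min\{T,t_1+r/(2m)\}$. By Lemma \ref{L.ball}(ii), it satisfies the hypothesis of Lemma \ref{L.attach} if $m$ is large, depending on $r$ but not on $t_1$. By maximality it lies in $\Omega$. Taking $t_1=0$ gives $\Omega_0\subseteq\Omega^\circ(0)$. Taking $t_1$ just before a given time shows that $(\Omega^\circ)^c$ has no jumps.

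\medskip\noindent{\bf Step 3.} Suppose that an admissible $\varphi$ touches $\Omega^\circ$ from inside at $(x_0,t_0)$, and that $\cK^\varphi<\cV^\varphi$ there. Let $\zeta$ be as in Step 1. By \eqref{cont}, the strict inequality persists for $\varphi-\eta\zeta$ if $\eta>0$ is small. Fix such an $\eta$, and fix $t_1<t_0$ close to $t_0$. For small $c>0$, put
\[
\psi=\varphi-\eta\zeta+c,\qquad P=\{\psi\ge0\}\cap\{t_1\le t\le\min(T,t_0+c)\}.
\]
As $c\to0$, the sets $P\setminus\Omega^\circ$ shrink to $(x_0,t_0)$, because their limit points satisfy $\eta\zeta\le\varphi\le0$. By \eqref{cont}, Lemma \ref{L.attach} applies for small $c$, and so $P\subseteq\Omega$ by maximality. But $P$ is a neighborhood of $(x_0,t_0)$ in $Q$, whereas $(x_0,t_0)\notin\Omega^\circ$. This contradiction shows that $\Omega^\circ$ is a superflow.
\end{proof}

\subsection{Generic uniqueness}

In \cite[Theorem 4.2]{TZ}, uniqueness is obtained on a residual subset of the class of sets with a uniform interior ball. We measure genericity along one-parameter families instead, and this requires no regularity. For example, the theorem applies to the sets $\{\dist(\cdot,E)<\theta\}$ for any bounded set $E$.

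\begin{theorem}[Generic uniqueness]\label{T.gen}
Let $(\Omega_0^\theta)_{\theta\in I}$, $I\subseteq\R$, be a family of sets, each satisfying the hypotheses of Theorem \ref{T.ex}. Suppose that $\ol{\Omega_0^{\theta'}}\subset\Omega_0^\theta$ whenever $\theta'<\theta$. Then, for all but countably many $\theta$, exactly one viscosity flow starts from $\Omega_0^\theta$.
\end{theorem}

\begin{proof}
Let $\Omega^\theta$ be the maximal flow from $\Omega_0^\theta$. Suppose that a different flow $\Omega$ starts from the same set. It is a proper closed subset of $\Omega^\theta$, so some space-time ball $B^\theta$ with rational center and radius meets $\Omega^\theta$ and misses $\Omega$. By Theorem \ref{T.cp}, $\Omega^{\theta'}\subseteq\Omega^\circ$ for all $\theta'<\theta$. Thus $\theta$ is the smallest index whose maximal flow meets $B^\theta$. The map $\theta\mapsto B^\theta$ is therefore injective on the exceptional indices, and these form a countable set.
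\end{proof}

\begin{remark}
Exceptional indices do occur, even for smooth data, by the fattening mechanism known for local velocities \cite{BSS}. Take $V=1-t$, $T=2$ and $\Omega_0=\{\frac12<|x|<1\}$. The set $\{\frac12(1-t)^2\le|x|\le1+t-\frac12t^2\}$ is a flow whose hole closes at $t=1$ and then reopens. Filling the hole for $t\ge1$ gives a second flow.
\end{remark}

\end{document}
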